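\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP^1}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Bb}{\mathbf B}
\newcommand{\pb}{\mathbf p}
\newcommand{\qb}{\mathbf q}
\newcommand{\zb}{\mathbf z}
\newcommand{\eb}{\mathbf e}
\newcommand{\Tpq}{\Theta\!\left[{}^{\pb}_{\qb}\right]}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Elementary solution of Riemann--Hilbert problems\\
with quasi-permutation monodromies}
\author{Claude}
\date{Autonomous unpublished manuscript}
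\maketitle

\noindent{\bf Abstract.}
We give a short proof of Korotkin's theorem that the matrix Riemann--Hilbert
problem with arbitrary quasi-permutation monodromy is solved, away from a
theta-divisor, by a modified Szeg\"o kernel on a branched covering of $\CP$.
Apart from the defining properties of the theta-function and the prime-form,
the proof needs only the removable singularity theorem, Liouville's theorem
and the homology of a punctured surface. It uses no Fay identities, no
dimension count and no tau-function. The same argument shows that the problem
with the given local data has no solution on the divisor, and it leads to a
short computation of the tau-function.

\medskip
\noindent{\it Subject classification:} 35Q15, 34M50, 14H42.

\section{Introduction}

A Fuchsian system can rarely be recovered from its monodromy in closed form.
A large class for which this is possible consists of the quasi-permutation
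representations, whose matrices have a single non-zero entry in every row and
column. Boundary value problems with such matrices were related to scalar
problems on Riemann surfaces by Zverovich and Pomarantseva \cite{Z,ZP}.
Theta-functional solutions of size $2\times2$ were found in \cite{KK,DIKZ}.
In arbitrary size, D.~Korotkin first treated special families
\cite{K01a,K01b} and then the general case \cite{K}.

The main result of \cite{K} is contained in Theorems 4--6 of its arXiv
version. An explicit matrix $\Psi$ solves a Riemann--Hilbert problem with
explicit quasi-permutation monodromies and exponents, and every such
representation is reached in this way outside a divisor. In \cite{K} the
invertibility of $\Psi$ comes from Fay's determinantal identity. That every
representation is reached is derived from a dimension count and the formula
for the tau-function. The latter rests in turn on a second identity of Fay
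and on the Rauch variational formulas.

Here we prove these statements in three steps.
\begin{enumerate}
\item Multiplying $\Psi$ by the eigenvectors of a local monodromy matrix and
dividing by the expected powers leaves only removable singularities.
\item The exponents add up to zero, so the normalized determinant is constant.
This gives the invertibility of $\Psi$ and of all its leading coefficients at
once.
\item Up to diagonal conjugation, the representation is a character of the
homology of the punctured covering. The parameters of $\Psi$ are logarithms
of the values of this character.
\end{enumerate}

The formula for $\Psi$ is Korotkin's, and only the proof is offered as new.
Its ingredients have precedents. Step 2 is the usual Liouville argument of
Riemann--Hilbert theory, or the Fuchs relation read backwards (see \cite{AB}).
The closest earlier use that we know is in \cite{K01a}, where a related
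determinant is treated by counting zeros and poles when all the constants
$r_\nu$ below vanish. Steps 1 and 3 are elementary forms of known facts on the
direct image of a connection: the description of its residues \cite{BM,A}, and
the fact that its monodromy is an induced representation \cite{BHJL}.

The paper is organized as follows. Section 2 states the problem and introduces
the covering. Section 3 lists the classical facts that we use. Section 4
contains the whole proof of the main result, followed by its converse.
Section 5, on which nothing earlier depends, treats the Schlesinger system and
the tau-function.

\section{Quasi-permutation monodromies and branched coverings}

\subsection{The Riemann--Hilbert problem}

Fix distinct points $\lambda_0,\dots,\lambda_M\in\C$ and put
$X=\CP\setminus\{\lambda_1,\dots,\lambda_M\}$. Let $l_1,\dots,l_M$ be standard
generators of $\pi_1(X,\lambda_0)$: the loop $l_m$ follows a tail towards
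$\lambda_m$, circles it counterclockwise and returns. In a product of loops the
right factor is traversed first. Let $\gamma\mapsto\Mc_\gamma$ be a
representation in $GL(N,\C)$, and write $\Mc_m=\Mc_{l_m}$.

We look for a holomorphic $GL(N,\C)$-valued function $\Psi$ on the universal
cover of $X$ such that $\Psi(\lambda_0)=I$, continuation along $\gamma$ takes
$\Psi$ to $\Psi\Mc_\gamma$, and at the end of the tail of $l_m$
\begin{equation}\label{local}
\Psi(\lambda)=G_m(\lambda)\,(\lambda-\lambda_m)^{T_m}\,C_m .
\end{equation}
Here $G_m$ is holomorphic and invertible at $\lambda_m$, the matrix $T_m$ is
diagonal, and $\Mc_m=C_m^{-1}e^{2\pi iT_m}C_m$.

\subsection{The covering}

If $\Mc$ is a quasi-permutation representation, then $\Mc_\gamma\eb_j$ is a
multiple of some basis vector $\eb_{\gamma(j)}$. The permutations
$j\mapsto\gamma(j)$ define a compact $N$-sheeted covering
$\lambda:\Lc\to\CP$, unramified over $X$. Its points $Q_1,\dots,Q_N$ over
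$\lambda_0$ are numbered so that the lift $\gamma^{(j)}$ of $\gamma$ starting
at $Q_j$ ends at $Q_{\gamma(j)}$. We assume that $\Lc$ is connected, since
otherwise the problem splits into blocks. For $\lambda$ near $\lambda_0$, let
$\lambda^{(j)}$ be its preimage near $Q_j$.

Let $P_1,\dots,P_L$ be all the points over $\lambda_1,\dots,\lambda_M$, ramified
or not, and let $\Lc^\circ$ be their complement. Let $\Pc_m$ be the fibre over
$\lambda_m$. A point $P_\nu\in\Pc_m$ has ramification index $k_\nu\ge1$ and
local parameter $x_\nu=(\lambda-\lambda_m)^{1/k_\nu}$. It corresponds to a cycle
of length $k_\nu$ in the permutation of $\Mc_m$. Let $\delta_\nu$ be a small
positive circle around $P_\nu$. The genus $g$ of $\Lc$ satisfies
\begin{equation}\label{RH}
\sum_\nu(k_\nu-1)=2(g+N-1).
\end{equation}

Write
\begin{equation}\label{Mc}
\Mc_\gamma\,\eb_j=c(\gamma^{(j)})\,\eb_{\gamma(j)} .
\end{equation}
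A quasi-permutation representation with covering $\Lc$ is then the same thing
as a $\C^*$-valued function $c$ on homotopy classes of paths in $\Lc^\circ$
between the points $Q_j$ that is multiplicative under composition of paths.

\section{Theta-function and prime-form}

Cut $\Lc$ into a polygon along canonical cycles $a_\alpha,b_\alpha$ that avoid
all $P_\nu$ and $Q_j$. Join an interior point $P_0$ to the points $P_\nu$ by
arcs $S_\nu$ inside the polygon that meet only at $P_0$ and avoid the $Q_j$.
Denote by $\Lc'$ the complement of all these cuts. Let $w_\alpha$ be the
normalized holomorphic differentials, $\Bb$ their matrix of $b$-periods, and
$U$ the Abel map on the polygon. We use three facts
(\cite{F73}, Chapters I and II).

\begin{enumerate}
\item[(a)] For $\pb,\qb\in\C^g$, the entire function $\Tpq(\zb)$ depends on
$\qb$ and $\zb$ only through $\qb+\zb$. It equals $\Theta(\Bb\pb+\qb+\zb)$
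times an exponential, and it is not identically zero. The shifts of $\zb$ by
$\eb_\alpha$ and $\Bb\eb_\alpha$ multiply it by $e^{2\pi ip_\alpha}$ and
$e^{-2\pi i(q_\alpha+z_\alpha)-\pi i\Bb_{\alpha\alpha}}$.

\item[(b)] The prime-form is $E(P,Q)=E(x,y)/\sqrt{dx}\sqrt{dy}$ in local
parameters, where $E(x,y)$ is holomorphic and vanishes only for $P=Q$. In a
common chart it is odd under $x\leftrightarrow y$ and asymptotic to $x-y$. Up
to signs, its automorphy factors in $P$ along $a_\alpha$ and $b_\alpha$ are
$1$ and $e^{-2\pi i(U_\alpha(P)-U_\alpha(Q))-\pi i\Bb_{\alpha\alpha}}$.

\item[(c)] If $\sum\rho_\nu=0$, then
$\omega=\sum\rho_\nu\,d_P\ln E(P,P_\nu)$ is a differential whose only
singularities are simple poles with residues $\rho_\nu$ at $P_\nu$. Its
$a$-periods vanish, and its $b$-periods form the vector $2\pi i\Omega$, where
$\Omega=\sum\rho_\nu U(P_\nu)$.
\end{enumerate}
For $g=0$ the theta-function is $1$.

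To work with functions rather than spinors, we put
\[
\Ec(P,Q)=E(P,Q)\sqrt{d\lambda(P)}\sqrt{d\lambda(Q)},
\]
normalized by $\Ec(P,Q)\sim\lambda(P)-\lambda(Q)$ on the diagonal. As a function
of $P$ it changes sign around those $P_\nu$ for which $k_\nu$ is even. By
\eqref{RH} their number is even, so $\Ec$ is single-valued on $\Lc'$. We write
the signs in (b) for $\Ec$ as $e^{2\pi ip^0_\alpha}$ and
$e^{-2\pi iq^0_\alpha}$, with half-integer vectors $\pb^0,\qb^0$. These vectors
are identified in Remark~\ref{spin}.

\section{Solution of the Riemann--Hilbert problem}

\subsection{Monodromy data and the kernel}

Choose $\pb,\qb\in\C^g$ and $r_1,\dots,r_L\in\C$ with $\sum k_\nu r_\nu=0$. Put
\[
\rho_\nu=k_\nu r_\nu,\qquad \sigma_\nu=\rho_\nu-\frac{k_\nu-1}{2},
\]
and let $\omega$ and $\Omega$ be as in (c). By \eqref{RH}, $\sum\sigma_\nu$ is
an integer.

For a path $\gamma$ in $\Lc^\circ$ with ends in $\Lc'$, let
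$I_\alpha,J_\alpha,K_\nu$ be its signed numbers of crossings with
$a_\alpha,b_\alpha,S_\nu$. The signs are fixed by $I_\alpha(b_\alpha)=1$,
$J_\alpha(a_\alpha)=-1$ and $K_\nu(\delta_\nu)=1$. Define
\begin{equation}\label{c}
c(\gamma)=\exp2\pi i\Big\{\sum_\nu\sigma_\nu K_\nu
-\sum_\alpha\big[J_\alpha(p_\alpha+p^0_\alpha)
+I_\alpha(q_\alpha+q^0_\alpha)\big]\Big\}.
\end{equation}
This function is multiplicative. It is homotopy invariant, because moving a
path across $P_0$ changes the braces by the integer $\pm\sum\sigma_\nu$. So
\eqref{Mc} turns it into a quasi-permutation representation $\Mc$, and
\begin{equation}\label{gen}
c(a_\alpha)=e^{2\pi i(p_\alpha+p^0_\alpha)},\qquad
c(b_\alpha)=e^{-2\pi i(q_\alpha+q^0_\alpha)},\qquad
c(\delta_\nu)=e^{2\pi i\sigma_\nu}.
\end{equation}

The point $P_\nu\in\Pc_m$ gives a cyclic block of $\Mc_m$ of size $k_\nu$. The
product of its non-zero entries is $c(\delta_\nu)$, so its characteristic
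polynomial is $z^{k_\nu}-e^{2\pi i\sigma_\nu}$. The roots are the distinct
numbers $e^{2\pi it_{\nu,s}}$, where
\begin{equation}\label{t}
t_{\nu,s}=\frac{\sigma_\nu+s}{k_\nu}
=r_\nu-\frac12+\frac1{k_\nu}\Big(s+\frac12\Big),
\qquad s=0,\dots,k_\nu-1 .
\end{equation}
Let $v_{\nu,s}\in\C^N$ be corresponding eigenvectors supported in this block.
We take them as the columns of $C_m^{-1}$ and put
$T_m=\operatorname{diag}(t_{\nu,s})$. Since $\sum_st_{\nu,s}=\rho_\nu$,
\begin{equation}\label{fuchs}
\sum_m\tr T_m=0 .
\end{equation}

Suppose that $\Tpq(\Omega)\ne0$. For $P,Q\in\Lc'$ with $\lambda(Q)\neq\infty$,
define
\begin{equation}\label{psi}
\psi(P,Q)=\frac{\Tpq\big(U(P)-U(Q)+\Omega\big)}{\Tpq(\Omega)}\cdot
\frac{\lambda(P)-\lambda(Q)}{\Ec(P,Q)}\cdot\exp\int_Q^P\omega .
\end{equation}
The last factor equals $\prod_\nu[E(P,P_\nu)/E(Q,P_\nu)]^{k_\nu r_\nu}$. Thus
$\psi$ is the kernel of \cite{K}, the modified Szeg\"o kernel multiplied by
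the prime-form of $\CP$.

\begin{definition}
A holomorphic function $f$ on $\Lc'$ is {\it admissible} if it continues
analytically along all paths in $\Lc^\circ$ and has two further properties:
\begin{enumerate}
\item[(i)] continuation along a path $\gamma$ with ends in $\Lc'$ gives
$c(\gamma)f$;
\item[(ii)] near $P_\nu$ it is $x_\nu^{\sigma_\nu}$ times a holomorphic function
of $x_\nu$.
\end{enumerate}
The {\it row} of $f$ is the germ
$y(\lambda)=\big(f(\lambda^{(1)}),\dots,f(\lambda^{(N)})\big)$ at $\lambda_0$.
\end{definition}

\begin{lemma}\label{kernel}
The function $\psi(\,\cdot\,,Q)$ is admissible. It equals $1$ at $Q$ and
vanishes at the other points of the fibre through $Q$.
\end{lemma}

\begin{proof}
In a local parameter $x$ at $P$, the middle factor of \eqref{psi} is
\[
\frac{\lambda(P)-\lambda(Q)}{(d\lambda/dx)^{1/2}\,E(x,y)},
\qquad y=\lambda(Q).
\]
The simple zero of $E$ at $Q$ is cancelled by the numerator, and the values on
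the fibre through $Q$ follow. Over infinity, $x=1/\lambda$, and the simple poles
of $\lambda$ and $(d\lambda/dx)^{1/2}$ cancel. At $P_\nu$ this factor
contributes $x_\nu^{-(k_\nu-1)/2}$ and the exponential contributes
$x_\nu^{\rho_\nu}$. This proves (ii) and gives the multiplier $c(\delta_\nu)$
across $S_\nu$.

By (a)--(c), the multiplier along $a_\alpha$ is
$e^{2\pi i(p_\alpha+p^0_\alpha)}$. Along $b_\alpha$ the first two factors
together gain $e^{-2\pi i(q_\alpha+q^0_\alpha+\Omega_\alpha)}$ and the third
gains $e^{2\pi i\Omega_\alpha}$. These are the multipliers \eqref{gen}, which
proves (i).
\end{proof}

\subsection{The main theorem}

\begin{lemma}\label{row}
Continuation along a loop $\gamma$ takes the row $y$ of an admissible function
to $y\Mc_\gamma$. At the end of the tail of $l_m$, the row
$y\,C_m^{-1}(\lambda-\lambda_m)^{-T_m}$ is holomorphic at $\lambda_m$.
\end{lemma}

\begin{proof}
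By (i), $y_j$ continues to $c(\gamma^{(j)})\,y_{\gamma(j)}$, which is the first
claim. The entries of the row in the second claim are
$(\lambda-\lambda_m)^{-t_{\nu,s}}\,y\,v_{\nu,s}$. Each is single-valued near
$\lambda_m$, because $v_{\nu,s}$ is an eigenvector of $\Mc_m$ with eigenvalue
$e^{2\pi it_{\nu,s}}$. Each involves only the sheets that meet at $P_\nu$, so by
(ii) and \eqref{t} it is $O(|\lambda-\lambda_m|^{-s/k_\nu})$. As $s<k_\nu$, the
singularity is removable.
\end{proof}

\begin{theorem}\label{main}
Suppose that $\Tpq(\Omega)\neq0$. The germ
\[
\Psi_{kj}(\lambda)=\psi(\lambda^{(j)},Q_k)
\]
continues to a holomorphic invertible matrix on the universal cover of $X$. It
satisfies $\Psi(\lambda_0)=I$ and has the monodromy \eqref{Mc}, \eqref{c}. At
each $\lambda_m$ it has the form \eqref{local} with the exponents \eqref{t}.
\end{theorem}

\begin{proof}
Lemmas \ref{kernel} and \ref{row} give everything except the invertibility of
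$\Psi$ and of $G_m(\lambda_m)$. Consider
\[
d(\lambda)=\det\Psi(\lambda)\,
\prod_{m=1}^M\Big(\frac{\lambda_0-\lambda_m}{\lambda-\lambda_m}\Big)^{\tr T_m}.
\]
Near $\lambda_m$ this is $\det G_m(\lambda)$ times a non-vanishing holomorphic
function. In particular $d$ has no monodromy. By \eqref{fuchs} it is holomorphic
at infinity as well. Hence $d\equiv d(\lambda_0)=1$, and neither $\det\Psi$ nor
$\det G_m(\lambda_m)$ vanishes.
\end{proof}

\begin{theorem}\label{all}
Every quasi-permutation representation $\widetilde\Mc$ with covering $\Lc$
equals $D\Mc D^{-1}$, where $D$ is diagonal, $\det D=1$, and $\Mc$ is given by
\eqref{Mc}, \eqref{c} for suitable $\pb,\qb,r_\nu$. Consequently $D\Psi D^{-1}$
solves the Riemann--Hilbert problem for $\widetilde\Mc$ outside the divisor
$\Tpq(\Omega)=0$, that is, whenever $\Bb\pb+\qb+\Omega$ is not on the
theta-divisor of $\Lc$.
\end{theorem}

\begin{proof}
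Let $\tilde c$ be the function of paths attached to $\widetilde\Mc$. On loops at
$Q_1$ it is a character of $H_1(\Lc^\circ,\mathbb Z)$. This group is generated
by $a_\alpha,b_\alpha,\delta_\nu$, and $\sum\delta_\nu=0$ in it. Taking
logarithms, choose $\pb,\qb,\sigma_\nu$ so that \eqref{gen} holds for
$\tilde c$. Then $\sum\sigma_\nu$ is an integer, and by \eqref{RH} so is
$\sum\rho_\nu$. Changing one $\sigma_\nu$ by an integer makes $\sum\rho_\nu=0$.

Now $\tilde c=c$ on loops. So the value of $\tilde c/c$ on a path from $Q_1$ to
$Q_j$ is a number $d_j$ that depends only on $j$. On a path from $Q_j$ to $Q_k$
we get $\tilde c=c\,d_k/d_j$. This says that $\widetilde\Mc=D\Mc D^{-1}$ with
$D=\operatorname{diag}(d_j)$, and $D$ can be rescaled to have determinant $1$.

Finally, by (a), $\Tpq(\Omega)$ is not identically zero even as a function of
$\qb$ alone. Its zeros therefore form a divisor, which is empty for $g=0$.
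\end{proof}

This completes the proof of the main result. The next two remarks compare the
notation with that of \cite{K}.

\begin{remark}
In \cite{K} the constant $r_\nu$ is repeated on the $k_\nu$ sheets through
$P_\nu$. The first sum in \eqref{c} is split there as
$\sum k_\nu r_\nu K_\nu$ plus one half of the intersection index with
$S_0=\bigcup_{k_\nu\ \mathrm{even}}S_\nu$; the two expressions agree modulo
integers. With the action $\Psi\mapsto\Psi\Mc_\gamma$, the printed matrices have
to be transposed. Also, the single printed term $krK$ has to be read as the sum
over all arcs that are crossed. For example, let $N=2$ and $M=3$, with two
branch points where $r_\nu=0$ and with
$\Mc_3=\operatorname{diag}(e^{2\pi ir},e^{-2\pi ir})$. The relation
$\Mc_3\Mc_2\Mc_1=I$ forces $r$ to enter $\Mc_1$ or $\Mc_2$.
\end{remark}

\begin{remark}\label{spin}
As in \cite{K}, modulo the period lattice,
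\begin{equation}\label{p0}
\Bb\pb^0+\qb^0\equiv\frac12\sum_\nu(k_\nu-1)U(P_\nu)
-\sum_jU(\infty^{(j)})-\Delta ,
\end{equation}
where $\Delta$ is the vector of Riemann constants. To check this, take
$\Theta(\zb)\ne0$ and
$\eta=d_P\ln\big[\Theta(U(P)-U(Q)+\zb)/\Ec(P,Q)\big]$. This differential has
residue $-1$ at $Q$, $-(k_\nu-1)/2$ at $P_\nu$ and $1$ at each $\infty^{(j)}$.
It also has residue $1$ at each of the $g$ zeros of the numerator, whose Abel
images add up to $U(Q)-\zb+\Delta$ by Riemann's theorem. Its $a$- and
$b$-periods are $2\pi i\pb^0$ and $-2\pi i(\qb^0+\zb)$ modulo
$2\pi i\mathbb Z^g$. The bilinear relation
$2\pi i\sum\res(U\eta)=\oint_b\eta-\Bb\oint_a\eta$ now gives \eqref{p0}.
\end{remark}

\subsection{Uniqueness and the exceptional divisor}

\begin{corollary}\label{span}
Let $\Psi$ be any solution of the Riemann--Hilbert problem with the data
$\Mc,T_m,C_m$ of Section 4.1, and let $y$ be the row of an admissible function.
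Then $y\Psi^{-1}$ is constant. In particular, the solution in
Theorem~\ref{main} is unique.
\end{corollary}

\begin{proof}
By Lemma \ref{row} and \eqref{local}, $y\Psi^{-1}$ is single-valued and
holomorphic on $\CP$.
\end{proof}

\begin{theorem}\label{converse}
If $\Tpq(\Omega)=0$, the problem with the data $\Mc,T_m,C_m$ has no solution.
\end{theorem}

\begin{proof}
Choose $\mathbf v\in\C^g$ so that $\theta(t)=\Tpq(\Omega+t\mathbf v)$ has a zero
of finite order $n\ge1$ at $t=0$. Suppose that
$\Tpq(U(P)-U(Q)+\Omega+t\mathbf v)$ were divisible by $t^n$ for all $P,Q$. Then
so would be its differential in $P$ at $P=Q$, which is
$\sum_\alpha\partial_\alpha\Tpq(\Omega+t\mathbf v)\,w_\alpha(Q)$. Since the
$w_\alpha$ are linearly independent, each
$\partial_\alpha\Tpq(\Omega+t\mathbf v)$, and hence $\theta'(t)$, would be
divisible by $t^n$. This is false.

So for some $Q$ the kernel $\psi(\,\cdot\,,Q)$ with parameter $\qb+t\mathbf v$
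has a pole at $t=0$. Its leading Laurent coefficient is a non-zero admissible
function for the parameter $\qb$. It vanishes on the whole fibre through $Q$,
because the values of $\psi$ there do not depend on $t$. Its row $y$ is
therefore non-zero but vanishes at $\lambda(Q)$. If a solution existed, this
would contradict Corollary \ref{span}.
\end{proof}

\section{Isomonodromic deformations and tau-function}

Let $\lambda_1,\dots,\lambda_M$ move together with the covering and the cuts,
while $\pb,\qb,r_\nu$ stay fixed. Write
$\partial_m=\partial/\partial\lambda_m$. The objects $w_\alpha$, $\Bb$, $E$
depend holomorphically on these points \cite{F92}, and $T_m,C_m$ are constant.
Where $\Tpq(\Omega)\ne0$, the matrices $\Psi_\lambda\Psi^{-1}$ and
$(\partial_m\Psi)\Psi^{-1}$ are single-valued, and \eqref{local} shows their
poles. With $A_m=G_m(\lambda_m)T_mG_m(\lambda_m)^{-1}$ we obtain
\[
A:=\Psi_\lambda\Psi^{-1}=\sum_m\frac{A_m}{\lambda-\lambda_m},\qquad
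(\partial_m\Psi)\Psi^{-1}
=\frac{A_m}{\lambda_0-\lambda_m}-\frac{A_m}{\lambda-\lambda_m}.
\]
The compatibility of these equations is the Schlesinger system. Its
tau-function is defined by the compatible equations
$\partial_m\ln\tau=\frac12\res_{\lambda_m}\tr A^2\,d\lambda$ \cite{JMU}.

Let $\Res_m$ denote the sum of residues over $\Pc_m$. Let $R$ be the Bergman
projective connection in the coordinate $\lambda$. It is the meromorphic
function on $\Lc$ defined by
$\varepsilon/\Ec(P,Q)=1+\varepsilon^2R/12+O(\varepsilon^3)$, where
$\varepsilon=\lambda(P)-\lambda(Q)$.

\begin{theorem}\label{tau}
With the prime-forms evaluated in the parameters $x_\nu$,
\[
\tau=F\,\prod_{\nu<\kappa}E(P_\nu,P_\kappa)^{\rho_\nu\rho_\kappa}\;\Tpq(\Omega),
\qquad \partial_m\ln F=\frac1{12}\Res_mR\,d\lambda .
\]
The function $F$ does not depend on $\pb,\qb,r_\nu$. It is holomorphic and
non-zero as long as the $\lambda_m$ are distinct. Thus $\tau$ vanishes exactly
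on the divisor of Theorem \ref{converse}.
\end{theorem}

The $r$-dependent factor is printed in \cite{K} as a product of powers of
$\lambda_m-\lambda_n$. We prove the later expression by prime-forms, which is
obtained for special coverings in \cite{GM,K18}. The variational formulas below
are of Rauch type, and we derive them from the bilinear relations as
in \cite{GM}.

\begin{proof}
By Corollary \ref{span},
$\psi(\lambda^{(j)},\mu^{(k)})=(\Psi(\mu)^{-1}\Psi(\lambda))_{kj}$ for
$\lambda,\mu$ near $\lambda_0$. Put $\lambda=z+\varepsilon/2$ and
$\mu=z-\varepsilon/2$. Then
\[
\sum_j\psi(\lambda^{(j)},\mu^{(j)})=\tr\Psi(\lambda)\Psi(\mu)^{-1}
=N+\varepsilon\tr A(z)+\tfrac12\varepsilon^2\tr A(z)^2+O(\varepsilon^3).
\]
Expand \eqref{psi} to the same order and take residues. Writing $\vartheta$,
$\vartheta_\alpha$, $\vartheta_{\alpha\beta}$ for $\Tpq$ and its derivatives at
$\Omega$, we get
\begin{equation}\label{H}
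\partial_m\ln\tau=\Res_m\Big\{\frac{R\,d\lambda}{12}+\frac{\omega^2}{2\,d\lambda}
+\sum_\alpha\frac{\vartheta_\alpha}{\vartheta}\frac{\omega w_\alpha}{d\lambda}
+\sum_{\alpha,\beta}\frac{\vartheta_{\alpha\beta}}{2\vartheta}
\frac{w_\alpha w_\beta}{d\lambda}\Big\}.
\end{equation}

Let $\eta$ be $w_\beta$ or $\omega$. Near $P_\nu$ write
$\int_{Q_1}^P\eta=(\res_{P_\nu}\eta)\ln x_\nu+h_\nu+O(x_\nu)$. The function
$u=\partial_m\int_{Q_1}^P\eta$, differentiated at fixed $\lambda(P)$, is
meromorphic on the polygon with poles only in $\Pc_m$. It equals
$\partial_mh_\nu+O(x_\nu)$ near $P_\nu\notin\Pc_m$, and
$-\eta/d\lambda+\partial_mh_\nu+O(x_\nu)$ near $P_\nu\in\Pc_m$. The $a$-periods
of $du$ vanish, and its $b$-periods are $\partial_m\oint_{b_\alpha}\eta$.
Integrating $uw_\alpha$, and for $\eta=\omega$ also $u\omega$, around the polygon
gives
\[
\partial_m\Bb_{\alpha\beta}=2\pi i\Res_m\frac{w_\alpha w_\beta}{d\lambda},\qquad
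\partial_m\Omega_\alpha=\Res_m\frac{\omega w_\alpha}{d\lambda},\qquad
\partial_m\sum_\nu\rho_\nu h_\nu=\Res_m\frac{\omega^2}{d\lambda}.
\]
In the last formula, by (c) and $\sum\rho_\nu=0$, the sum equals
$2\sum_{\nu<\kappa}\rho_\nu\rho_\kappa\ln E(P_\nu,P_\kappa)$ up to a constant.
This accounts for the second term of \eqref{H}. By the heat equation, a
variation of $\Bb$ changes $\vartheta$ by
$\frac1{4\pi i}\sum\vartheta_{\alpha\beta}\,d\Bb_{\alpha\beta}$. So the last two
terms of \eqref{H} add up to $\partial_m\ln\vartheta$.

The equations for $F$ are therefore compatible wherever $\vartheta\ne0$, which
can be arranged at any point by the choice of $\qb$. Their right-hand sides are
holomorphic for distinct $\lambda_m$ and do not involve $\pb,\qb,r_\nu$.
\end{proof}

\end{document}
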